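# Welch games and precipitous ideals without the GCH

Claude

*Autonomous unpublished manuscript*

**Abstract.** Welch asked whether a winning strategy for Player II in his filter game of length $\omega_1$ yields a precipitous ideal. Foreman, Magidor and Zeman proved that it does if $2^\kappa=\kappa^+$, and asked whether the hypotheses of their structure theorem can be removed. We answer Welch's question positively in ZFC. We also show that, at a non-measurable $\kappa$, their structure theorem holds without either hypothesis, except for the normality of the ideal. Finally, from a supercompactness assumption, we show that the version with normality can fail when $2^\kappa>\kappa^+$.

## 1. Introduction

An *ideal* on $\kappa$ is always proper and $\kappa$-complete, and contains all singletons. It is *saturated* if its quotient algebra is $\kappa^+$-cc. An ideal $I$ is *$\kappa$-measuring* if for every $B\in I^+$ and every family $\mathcal A$ of $\kappa$ subsets of $\kappa$, some positive $B'\subseteq B$ satisfies $B'\subseteq_I A$ or $B'\cap A\in I$ for each $A\in\mathcal A$. A poset is *$\gamma$-closed* if decreasing sequences of length less than $\gamma$ have lower bounds.

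Let $\kappa$ be inaccessible. The *Welch game* $\mathcal G_\gamma$, a variant of the games of Holy and Schlicht [HS], has $\gamma$ rounds. Player I plays an increasing sequence of $\kappa$-complete subalgebras $\mathcal A_\xi\subseteq\mathcal P(\kappa)$ of size $\kappa$, containing the singletons. Player II answers with an increasing sequence of uniform $\kappa$-complete ultrafilters $U_\xi$ on $\mathcal A_\xi$. She wins if she can always move. In the variant $\mathcal G^*_\omega$, the union $\bigcup_n U_n$ must also extend to a uniform $\kappa$-complete ultrafilter on the $\kappa$-complete algebra generated by the $\mathcal A_n$. "II wins" means that II has a winning strategy.

### Previous results

Nielsen and Welch [NW] showed that if II wins $\mathcal G_{\omega+1}$, there is an inner model with a measurable cardinal. Welch asked whether winning $\mathcal G_{\omega_1}$ implies the existence of a nonprincipal precipitous ideal (see [FMZ, §1]). The best previous answer is the following.

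**Theorem (Foreman–Magidor–Zeman [FMZ, Theorems 1.1 and 1.2]).** *Let $\kappa$ be inaccessible with $2^\kappa=\kappa^+$.*

*(i) If II wins $\mathcal G^*_\omega$, then $\kappa$ carries a normal precipitous ideal.*

*(ii) Suppose $\kappa$ carries no saturated ideal, $\omega<\gamma\le\kappa$ is regular, and II wins $\mathcal G_\gamma$. Then there is a normal ideal $I$ on $\kappa$ such that $(I^+,\subseteq_I)$ has a dense $\gamma$-closed tree of height $\gamma$.*

Open Problem 1 of [FMZ] asks whether the two side hypotheses of (ii) can be dropped. Benhamou and Gitman [BG] gave a partial answer, concerning the saturation hypothesis. They also adapted the construction to $P_\kappa(\lambda)$, showed that the ideal in (ii) is $\kappa$-measuring, and proved a converse. The later two-cardinal version of (ii) by Benhamou and Weltsch [BW] still assumes $2^\lambda=\lambda^+$ and the absence of saturated ideals. To my knowledge, the role of cardinal arithmetic has remained open.

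### New results

**Theorem A (ZFC).** *Let $\kappa$ be inaccessible and let $\omega<\gamma\le\kappa$ be regular.*

1. *If II wins $\mathcal G^*_\omega$, in particular if she wins $\mathcal G_{\omega+1}$ or $\mathcal G_{\omega_1}$, then $\kappa$ carries a precipitous ideal.*
2. *If II wins $\mathcal G_\gamma$ and $\kappa$ is not measurable, then there are a $\kappa$-measuring ideal $I$ on $\kappa$ and a dense family $\{Z_s:s\in(2^\kappa)^{<\gamma}\}\subseteq I^+$ such that*
$$s\subseteq t\iff Z_t\subseteq Z_s\iff Z_t\subseteq_I Z_s .$$
3. *II wins $\mathcal G_\gamma$ if and only if $\kappa$ carries a $\kappa$-measuring ideal whose quotient has a $\gamma$-closed dense subset.*

The right-to-left direction of (3) is from [BG]. The ideals we construct need not be normal, and in (2) this is unavoidable.

**Theorem B.** *Assume the GCH and let $\kappa$ be $\kappa^{+3}$-supercompact. There is a forcing extension in which $\kappa$ is inaccessible, $2^\kappa=\kappa^{+3}$, and:*

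1. *$\kappa$ carries no saturated ideal;*
2. *II wins $\mathcal G_\kappa$, and hence $\mathcal G_\gamma$ for every $\gamma\le\kappa$;*
3. *for no regular uncountable $\gamma\le\kappa$ does a normal ideal on $\kappa$ have a dense $\gamma$-closed tree of height $\gamma$.*

Thus $2^\kappa=\kappa^+$ cannot be dropped from (ii), and normality is the only part of the conclusion that needs it. We do not decide whether the ideal in Theorem A(1) can always be taken normal.

### The idea

The proof in [FMZ] builds a tree of positions in which every node has enough incompatible successors to answer all $2^\kappa$ possible challenges. Non-saturation supplies only $\kappa^+$ successors.

We get $2^\kappa$ successors from an idea of Gitman and Schlicht [GS, Lemmas 3.2–3.4]. In the ultrapower by a weakly amenable normal ultrafilter, all of $H(\kappa^+)$ is a small set. Each $A\subseteq\kappa$ is represented by $\xi\mapsto A\cap\xi$, whatever the ultrafilter is. So structure that the ultrapower puts on this set can be pulled back. They pull back a well-order, choice functions and a truth predicate.

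We pull back an antichain. The ultrapower has its own copy of the game, in which II has incompatible answers indexed by $\mathcal P(\kappa)$. Lemma 2.1 is the combinatorial form of this observation. For Theorem B we use the ultrapower's well-order of $\mathcal P(\kappa)$ to make every normal ultrapower contain $H(\kappa^{+3})$.

## 2. Proof of Theorem A

Let $\kappa$ be regular and uncountable, and let $|Z|=\kappa$. A *filter system* on $Z$ is a nonempty poset $R$ together with proper $\kappa$-complete filters $F_r$ on $Z$ ($r\in R$), containing the cofinite sets, such that:

- **(S1)** if $r'\le r$, then $F_{r'}\supseteq F_r$;
- **(S2)** for all $r$, $\mu<\kappa$ and $f:Z\to\mu$, there is $r'\le r$ such that $f$ is constant on a set in $F_{r'}$.

We call the system:

- *$\gamma$-closed* if $R$ is $\gamma$-closed;
- *countably complete* if $\bigcap_nY_n\ne\emptyset$ whenever $r_0\ge r_1\ge\cdots$ and $Y_n\in F_{r_n}$;
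- *measuring* if for every $r$ and every family $\mathcal A$ of $\kappa$ subsets of $Z$, there is $r'\le r$ such that $F_{r'}$ *measures* $\mathcal A$, that is, contains $A$ or $Z\setminus A$ for each $A\in\mathcal A$.

Given a winning strategy for II, let $R$ be the set of positions consistent with it that end with a move of II, ordered by extension. Let $F_r$ be generated by that last move. This is a measuring filter system on $\kappa$. For $\mathcal G^*_\omega$ it is countably complete. For $\mathcal G_\gamma$, with $\gamma\le\kappa$ regular, it is $\gamma$-closed.

Conversely, a $\gamma$-closed measuring system on $\kappa$ gives II a winning strategy in $\mathcal G_\gamma$. She chooses a decreasing sequence $r_\xi$ such that $F_{r_\xi}$ measures $\mathcal A_\xi$, and plays $F_{r_\xi}\cap\mathcal A_\xi$.

Consider the hypothesis

$(*)$ for every $\xi<\kappa$, every ideal on $\kappa$ has $2^{|\xi|}$ pairwise disjoint positive sets.

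It holds if $\kappa$ is inaccessible and not measurable (Tarski), and if $\kappa=\mu^+=2^\mu$ (Ulam); see [Kan, §16].

**Lemma 2.1.** *Assume $(*)$, and let $R$ be a filter system on $\kappa$. There is a filter system $R^*$ on $Z=\kappa\times\kappa$ which inherits each of the three properties above from $R$, and which splits in the following sense. For every $p\in R^*$ there are $p_A\le p$ and $X_A\in F_{p_A}$, for $A\subseteq\kappa$, such that $Z\setminus X_A\in F_{p_B}$ whenever $A\neq B$.*

*Proof.* Let $R^*=R\times R^\kappa$, ordered coordinatewise. Write $Y_\xi=\{\eta:(\xi,\eta)\in Y\}$. To $p=(r,\langle q_\xi:\xi<\kappa\rangle)$ assign the Fubini sum
$$F_p=\{Y\subseteq Z:\{\xi:Y_\xi\in F_{q_\xi}\}\in F_r\}.$$
This is a proper $\kappa$-complete filter containing the cofinite sets. Clearly (S1) holds and $\gamma$-closure is inherited.

For (S2), let $f:Z\to\mu$. Extend each $q_\xi$ so that $f(\xi,\cdot)$ has a constant value $g(\xi)$ on a set in its filter. Then apply (S2) to $r$ and $g$.

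Suppose $R$ is measuring and $\mathcal A$ is given. Extend each $q_\xi$ to $q'_\xi$ so as to measure $\{Y_\xi:Y\in\mathcal A\}$. Then extend $r$ so as to measure the sets $\{\xi:Y_\xi\in F_{q'_\xi}\}$ for $Y\in\mathcal A$. The resulting filter measures $\mathcal A$.

Suppose $R$ is countably complete, the conditions $(r^n,\vec q^{\,n})$ decrease, and $Y^n$ lies in the $n$-th filter. There is $\xi$ with $Y^n_\xi\in F_{q^n_\xi}$ for all $n$. Then there is $\eta\in\bigcap_nY^n_\xi$, so $(\xi,\eta)\in\bigcap_nY^n$.

It remains to prove splitting. For $q\in R$, let
$$J_q=\{Y\subseteq\kappa:Y\notin F_{q'}\text{ for all }q'\le q\}.$$
This is an ideal. Indeed, if a union of fewer than $\kappa$ sets is in $F_{q'}$, then by (S2) one of the sets is in $F_{q''}$ for some $q''\le q'$.

Fix $p=(r,\vec q)$. By $(*)$, for each $\xi$ choose pairwise disjoint $J_{q_\xi}$-positive sets $Y^\xi_a$, indexed by $a\subseteq\xi$. Choose $q^a_\xi\le q_\xi$ with $Y^\xi_a\in F_{q^a_\xi}$. For $A\subseteq\kappa$, put
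$$p_A=(r,\langle q_\xi^{A\cap\xi}:\xi<\kappa\rangle),\qquad X_A=\{(\xi,\eta):\eta\in Y^\xi_{A\cap\xi}\}.$$
Then $X_A\in F_{p_A}$. If $A\ne B$, then $(X_A)_\xi$ is disjoint from $Y^\xi_{B\cap\xi}$ for all large $\xi$. Hence $Z\setminus X_A\in F_{p_B}$. ∎

The next lemma is an abstract form of the "hopeless ideal" construction of [FMZ] and [BG].

**Lemma 2.2.** *Let $\omega\le\gamma\le\kappa$ be regular, and let $R$ be a splitting $\gamma$-closed filter system on $Z$. There are an ideal $I$ on $Z$ and a dense family $\{Z_s:s\in(2^\kappa)^{<\gamma}\}\subseteq I^+$ satisfying the equivalences of Theorem A(2). If $R$ is measuring, $I$ is $\kappa$-measuring. If $R$ is countably complete, $I$ is precipitous.*

*Proof.* List as $\langle(f_\alpha,\mathcal A_\alpha):\alpha<2^\kappa\rangle$ all pairs consisting of a function from $Z$ to some $\mu<\kappa$ and a family of $\kappa$ subsets of $Z$. We define $p_s\in R$ and $Z_s\in F_s:=F_{p_s}$ by recursion. Let $p_\emptyset$ be arbitrary and $Z_\emptyset=Z$.

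Given $p_s$, take a splitting family $\langle p_\alpha,X_\alpha:\alpha<2^\kappa\rangle$ below it. Put $Z_{s^\frown\alpha}=Z_s\cap X_\alpha$. Choose $p_{s^\frown\alpha}\le p_\alpha$ so that $f_\alpha$ is constant on a set in $F_{s^\frown\alpha}$. If $R$ is measuring, arrange also that this filter measures $\mathcal A_\alpha$.

At a node $s$ of limit length, let $p_s$ be a lower bound of the earlier conditions, and let $Z_s$ be the intersection of the earlier sets. Then $Z_s\in F_s$ by $\kappa$-completeness.

Considering the first place where $s$ and $t$ differ, we see that
$$\text{if $s$ and $t$ are incomparable, then }Z\setminus Z_s\in F_t.\tag{1}$$

Let $I=\{Y\subseteq Z:Y\notin F_s\text{ for all }s\}$. This is an ideal, by the argument given for $J_q$, since every $f_\alpha$ is treated below every node. Each $Z_s$ is positive. Moreover,
$$Y\in F_s\ \Longrightarrow\ Z_s\subseteq_IY.\tag{2}$$
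Otherwise $Z_s\setminus Y\in F_t$ for some $t$. By (1), $s$ and $t$ are comparable. Then $F_{s\cup t}$ contains two disjoint sets, which is impossible.

By (2), the $Z_s$ are dense, and $I$ is $\kappa$-measuring if $R$ is measuring. If $s\subseteq t$, then $Z_t\subseteq Z_s$. If $s\not\subseteq t$, take $u\supseteq t$ incomparable with $s$. Then $Z_t\setminus Z_s\in F_u$, so $Z_t\not\subseteq_IZ_s$.

Finally, suppose $R$ is countably complete. In the ideal game, Empty and Nonempty alternately play positive sets $A_0\supseteq B_0\supseteq A_1\supseteq\cdots$, and Nonempty wins if the intersection is nonempty. By [GJM], $I$ is precipitous if and only if Empty has no winning strategy.

Nonempty answers $A_n$ by choosing $s_n$ with $A_n\in F_{s_n}$ and playing $B_n=A_n\cap Z_{s_n}$. Since $A_{n+1}\subseteq Z_{s_n}$, statement (1) lets her choose $s_{n+1}\supseteq s_n$. As $B_n\in F_{s_n}$, countable completeness gives $\bigcap_nB_n\neq\emptyset$. So Nonempty has a winning strategy. ∎

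**Proof of Theorem A.** If $\kappa$ is measurable, the dual of a measure witnesses (1) and the forward direction of (3). Otherwise $(*)$ holds. Apply Lemmas 2.1 and 2.2 to the system given by II's strategy, using $\gamma=\omega$ for (1). Then transfer the ideal along a bijection $\kappa\times\kappa\to\kappa$. This proves (1), (2) and the forward direction of (3).

For the converse in (3), the dense set with the filters $F_B=\{A:B\subseteq_IA\}$ is a $\gamma$-closed measuring system. ∎

The argument also works at successor cardinals, with no assumption on $2^\kappa$.

**Corollary 2.3.** *Let $\kappa=\mu^+=2^\mu$, and let $\omega<\gamma\le\kappa$ be regular. Suppose a $\gamma$-closed forcing adds an elementary embedding $j:V\to M$ with critical point $\kappa$. Then $\kappa$ carries an ideal whose quotient has a dense subset isomorphic to the tree $(2^\kappa)^{<\gamma}$.*

*Proof.* Apply the two lemmas to $F_r=\{A:r\Vdash\kappa\in j(\check A)\}$. ∎

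## 3. The model for Theorem B

We must control all normal ideals with $\sigma$-closed dense sets. We use the fusion property of nonstationary support iterations, as in Friedman and Magidor [FM]. As in Kaplan [Kap], we avoid inner model theory; Hamkins's approximation lemma takes its place. To preserve $2^\kappa>\kappa^+$, we replace nonstationary support by a $\kappa^+$-cc support defined from generic towers.

Let $\bar V$ satisfy the hypotheses of Theorem B. Let $S$ be its set of inaccessibles $\le\kappa$. For $\mu<\kappa$, let $\mu^*=\min(S\setminus(\mu+1))$. Put $\theta_\alpha=\alpha^{+3}$ and $\theta=\theta_\kappa$. In this section successor cardinals are those of $\bar V$.

We first form $V=\bar V[K]$ by an Easton support iteration $\mathbb K$ of length $\kappa+1$, nontrivial only at stages $\alpha\in S$. The iterands, defined in §3.2, satisfy:

**(A)** $\mathbb A_\alpha$ is $\alpha^+$-cc, has a dense subset of size $\theta_\alpha$, forces $2^\alpha=\theta_\alpha$, and has a dense $\mu^+$-closed subset for each $\mu<\alpha$.

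The standard facts about Easton iterations [Cu2] then apply. We have $|\mathbb K_{\mu+1}|<\mu^*$, and the rest of the iteration is $\rho$-strategically closed for every $\rho<\mu^*$. Each $\alpha\in S$ stays inaccessible, and the GCH holds at and above $\alpha$ in $\bar V[K_\alpha]$.

The final model is $W=V[G]$, where $G$ is generic for a second iteration $P=P_\kappa$.

### 3.1. The iteration $P$

By recursion on $\alpha\in S$, simultaneously with $\mathbb K$, we define in $\bar V[K_{\alpha+1}]$ a tower $\langle t^\alpha_i:i<\theta_\alpha\rangle$, a poset $P_\alpha$, and a $P_\alpha$-name $\dot Q_\alpha$. The following will be forced.

**(Q)** $Q_\alpha$ is a separative poset on the set $\alpha^{++}$, with a top element $1$. It collapses $\alpha^{++}$ and adds no $\alpha$-sequences of ordinals. Any fewer than $\alpha$ pairwise compatible conditions have a greatest lower bound.

Let $T_\alpha$ consist of nice names for elements of $\dot Q_\alpha$, one from each class under forced equality. Write $\tau\sqsubseteq\sigma$ if $\Vdash\tau\le\sigma$. In $T_\alpha$ too, fewer than $\alpha$ pairwise compatible elements have a meet.

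A *sequence on $\delta$* is an element of $\prod_{\nu\in S\cap\delta}T_\nu$. We extend $\sqsubseteq$ to sequences coordinatewise. We write $s\sqsubseteq^*s'$ if $s\sqsubseteq s'$ on $[\delta_0,\delta)$ for some $\delta_0<\delta$. A sequence $s$ on $\delta$ is *admissible* if
$$\text{for every }\beta\in S\text{ with }\beta\le\delta,\text{ there is }i<\theta_\beta\text{ such that }t^\beta_i\sqsubseteq^*s{\restriction}\beta .$$
The *tower* at $\alpha$, added by $\mathbb A_\alpha$, is a $\sqsubseteq^*$-decreasing sequence of sequences on $\alpha$ whose proper initial segments are admissible.

For $\delta\le\kappa$, let $P_\delta$ consist of the pairs $(c,s)$ with $c\in2^{<\omega}$ and $s$ admissible on $\delta$. Put $(c',s')\le(c,s)$ if $c'\supseteq c$ and
$$(c',s'{\restriction}\nu)\Vdash_{P_\nu}s'(\nu)\le s(\nu)\quad\text{for all }\nu\in S\cap\delta.$$
So $P_0$ is Cohen forcing and $P_{\alpha+1}=P_\alpha*\dot Q_\alpha$ for $\alpha\in S$. We have $|P_{\mu+1}|<\mu^*$. For $\alpha\in S$, the poset $P_{\alpha+1}$ has hereditary size at most $\theta_\alpha$.

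For $\mu<\delta$, let $T_{\mu,\delta}$ be the set of restrictions of admissible sequences to the interval $(\mu,\delta)$, ordered by $\sqsubseteq$. Admissibility at $\beta$ depends only on a tail below $\beta$. Hence $r^\frown t\in P_\delta$ for all $r\in P_{\mu+1}$ and $t\in T_{\mu,\delta}$, and the restriction maps are projections. If $G_\delta$ is generic, $r\in G_{\mu+1}$ and $p\in G_\delta$, then $r^\frown p{\restriction}(\mu,\delta)\in G_\delta$.

Say that $t\in T_{\mu,\delta}$ *reduces* $D\subseteq P_\delta$ if $\{r\in P_{\mu+1}:r^\frown t\in D\}$ is dense.

The next lemma holds in $\bar V[K_{\delta+1}]$, and therefore in $V$, since later stages add no short sequences.

**Lemma 3.1.** *Let $\mu<\delta\le\kappa$.*

*(a) $T_{\mu,\delta}$ is closed under meets of fewer than $\mu^*$ sequences that are pairwise compatible at each coordinate. In particular, it is $\mu^*$-closed.*

*(b) If $\delta\in S$, then $P_\delta$ and $T_{\mu,\delta}$ are $\delta^+$-cc.*

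*(c) If $D\subseteq P_\delta$ is dense open, the sequences reducing $D$ form a dense open subset of $T_{\mu,\delta}$. Every $\mu$-sequence of ordinals added by $P_\delta$ is added by $P_{\mu+1}$.*

*(d) If $\delta\in S$, then $G_\delta=\{p\in P_\delta:p{\restriction}\nu\in G_\nu\text{ for all }\nu<\delta\}$.*

*(e) $P_\delta$ is equivalent to Cohen forcing followed by a $\sigma$-closed forcing.*

*Proof.* (a) Let $\beta\in S\cap(\mu,\delta]$. Since $\beta$ and $\theta_\beta$ are regular and at least $\mu^*$, one tower element lies below all the given sequences on a common tail of $\beta$. It lies below their meet there.

(b) Given $\delta^+$ conditions, a single $t^\delta_i$ lies $\sqsubseteq^*$-below all of them. Two of them have the same threshold $\delta_0$ and the same restriction to $\delta_0$. That restriction, followed by $t^\delta_i{\restriction}[\delta_0,\delta)$, extends both.

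(c) Openness is clear. Given $r$ and $t$, take $r'^\frown t'\le r^\frown t$ in $D$. Let $t''(\nu)$ name $t'(\nu)$ if $(r'^\frown t'){\restriction}\nu\in\dot G_\nu$, and $t(\nu)$ otherwise. Any term below both $t(\nu)$ and $t'(\nu)$ is below $t''(\nu)$, so $t''\in T_{\mu,\delta}$. Also $t''\sqsubseteq t$, and by induction on coordinates $r'^\frown t''\le r'^\frown t'$. Repeating this for all $r\in P_{\mu+1}$, using (a), gives a sequence that reduces $D$.

For the second assertion, use (a) to reduce simultaneously the $\mu$ dense sets that decide the values of the given sequence.

(d) Suppose $q$ forces $p{\restriction}\nu\in\dot G_\nu$ for all $\nu<\delta$. Then $q\le p$. Otherwise, by separativity at the first coordinate where this fails, $q$ has an extension incompatible with an initial segment of $p$.

(e) Over the Cohen real $c$, the quotient consists of the admissible sequences, with $s'\le s$ if $(c{\restriction}n,s')\le(c{\restriction}n,s)$ for some $n$. Let $\langle\dot s_n:n<\omega\rangle$ be forced to decrease. All possible values of the $\dot s_n$ lie in a countable set $\mathcal S$.

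Let $s(\nu)$ be a $P_\nu$-name for the meet of the $\dot s_n(\nu)$ if these are pairwise compatible, and for $1$ otherwise. A term below $u(\nu)$ for all $u\in\mathcal S$ is below $s(\nu)$, so $s$ is admissible. By induction on $\nu$, the sequence $s{\restriction}\nu$ is forced to lie below every $\dot s_n{\restriction}\nu$, and so it forces that the $\dot s_n(\nu)$ decrease. Thus $s$ is a lower bound. ∎

**The choice of $Q_\alpha$.** Let
$$W_\alpha=\bar V[K_{\alpha+1}][G_\alpha],\qquad W'_\alpha=\bar V[K_\alpha][\langle G_\nu:\nu<\alpha\rangle].$$
Let $Q_\alpha$ be a copy of the tree $(\alpha^{++})^{<\alpha^+}$ as computed in $W'_\alpha$. We check (Q) in $W_\alpha$.

The model $W_\alpha$ is an $\alpha^+$-cc extension of $\bar V[K_\alpha]$. The intermediate model $W'_\alpha$ comes from a complete subalgebra with $\alpha$ generators, which therefore has size at most $\alpha^+$. So $2^\alpha=\alpha^+$ in $W'_\alpha$, and $|Q_\alpha|=\alpha^{++}$.

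The tree is $\alpha^+$-closed in $W'_\alpha$, and $W_\alpha$ is an $\alpha^+$-cc extension of $W'_\alpha$. By Easton's lemma, the tree adds no $\alpha$-sequences over $W_\alpha$. It plainly collapses $\alpha^{++}$.

Finally, by Lemma 3.1(c), any sequence of ordinals of length $\mu<\alpha$ in $W_\alpha$ has a $P_{\mu+1}$-name of size less than $\alpha$. By (A) this name is in $\bar V[K_\alpha]$, so the sequence is in $W'_\alpha$. Hence $Q_\alpha$ is closed in $W_\alpha$ under unions of chains of length less than $\alpha$. This proves (Q).

### 3.2. The forcing $\mathbb A_\alpha$

Work in $\bar V[K_\alpha]$. The poset $\mathbb A_\alpha$ is an iteration of length $\theta_\alpha$ with supports of size less than $\alpha$. At stage $i$ we have already added $t_l=t^\alpha_l$ for $l<i$. Bookkeeping supplies a set $B\subseteq{}^\alpha2$ and a sequence $\vec A=\langle A_\nu:\nu\in S\cap\alpha\rangle$. We force with the product of two posets.

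**The coding poset** is a form of Jensen–Solovay almost disjoint coding. A condition is $(\eta,d,E)$, where $\eta<\alpha$, $d\subseteq{}^{<\eta}2$ and $E\in[B]^{<\alpha}$. An extension $(\eta',d',E')$ must satisfy $\eta'\ge\eta$, $d'\cap{}^{<\eta}2=d$, $E'\supseteq E$, and $x{\restriction}\nu\notin d'$ for all $x\in E$ and $\nu\in[\eta,\eta')$. By density, the generic set $d_i$ satisfies
$$x\in B\iff\{\nu:x{\restriction}\nu\in d_i\}\text{ is bounded in }\alpha\tag{3}$$
for every $x\in{}^\alpha2$ present at stage $i$.

**The tower poset** is in the style of Hechler forcing. A *promise* of height $\delta$ is a pair $(s,F)$ such that:

- $\delta\in\alpha\setminus S$ is infinite and $s$ is admissible on $\delta$;
- $F\subseteq i$ and $|F|\le|\delta|$;
- $t_{l'}\sqsubseteq t_l$ on $[\delta,\alpha)$ whenever $l<l'$ are in $F$.

Let $s^F$ be the sequence on $\alpha$ that equals $s$ below $\delta$ and equals $\bigwedge_{l\in F}t_l$ from $\delta$ on. The empty meet is $1$. By Lemma 3.1(a), the proper initial segments of $s^F$ are admissible.

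Call $\vec A$ *suitable* if for every $\nu$:

- each $a\in A_\nu$ is a sequence on $(\nu,\alpha)$ with $a{\restriction}\delta\in T_{\nu,\delta}$ for all $\delta\in(\nu,\alpha)$, and $t_l\sqsubseteq^*a$ for some $l<i$;
- for each promise $(s,F)$, some $a\in A_\nu$ is compatible with $s^F$ at every coordinate in $(\nu,\alpha)$.

If $\vec A$ is not suitable, replace each $A_\nu$ by the singleton of the constant sequence $1$.

A condition is a triple $(s,F,e)$, where $(s,F)$ is a promise of some height $\delta$, the set $e$ is closed with maximum $\delta$, and for every $\nu\in e\cap S$,
$$s(\nu)=1\quad\text{and}\quad s^F{\restriction}(\nu,\alpha)\sqsubseteq a\text{ for some }a\in A_\nu.\tag{4}$$
A condition $(s',F',e')$ of height $\delta'$ extends it if $s'$ and $e'$ end-extend $s$ and $e$, $F'\supseteq F$, and $s'\sqsubseteq s^F{\restriction}\delta'$. We adjoin a trivial top condition.

We can raise the height to any larger $\delta'\in\alpha\setminus S$ by using $s^F{\restriction}\delta'$ and $e\cup\{\delta'\}$. After raising it far enough, we can add fewer than $\alpha$ prescribed ordinals below $i$ to $F$. So the generic gives a sequence $t_i$ and a club $C_i\subseteq\alpha$ such that $t_i\sqsubseteq^*t_l$ for all $l<i$, and
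$$\nu\in C_i\cap S\ \Longrightarrow\ t_i(\nu)=1\text{ and }t_i{\restriction}(\nu,\alpha)\sqsubseteq a\text{ for some }a\in A_\nu.\tag{5}$$

**Verification of (A).** We argue by induction on the length of the iteration.

Consider a decreasing sequence of at most $\mu$ tower conditions, all of height greater than $\mu$. The supremum of their heights is attained or singular, so it is not in $S$. Taking unions, and adding this supremum to $e$, gives a greatest lower bound. Unions also give lower bounds in the coding poset. So the conditions whose tower heights are forced to exceed $\mu$ throughout their support form a dense $\mu^+$-closed set. In particular, no sequences of length less than $\alpha$ are added.

Call $(\eta,d,s,e)$ the *stem* of a coordinate. Call $p$ *flat* if there is $\delta\ge|\operatorname{supp}p|$ such that, for each $i\in\operatorname{supp}p$, the condition $p{\restriction}i$ decides the stem of $p(i)$, forces its tower height to be $\delta$, and forces $F=\operatorname{supp}(p)\cap i$.

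Flat conditions are dense. To see this, use distributivity to choose a decreasing sequence $p_n$ and increasing ordinals $\delta_n>\omega$ as follows. We require $|\operatorname{supp}p_n|<\delta_{n+1}$ and, for all $i\in\operatorname{supp}p_n$:

- $p_{n+1}{\restriction}i$ decides the stem and the set $F$ of $p_n(i)$;
- that set $F$ is contained in $\operatorname{supp}p_{n+1}$, and the height lies in $[\delta_n,\delta_{n+1})$;
- the set $F$ of $p_{n+1}(i)$ is forced to contain $\operatorname{supp}(p_n)\cap i$.

The lower bound obtained by taking unions is flat.

Among $\alpha^+$ flat conditions, the $\Delta$-system lemma gives two with the same $\delta$ and the same stems on the intersection of their supports. Let $b$ be the union of their supports. At $i\in b$, keep the stem, unite the sets $E$, and put $F=b\cap i$. By induction on $i$, the part below $i$ is a condition forcing $t_{l'}\sqsubseteq t_l$ on $[\delta,\alpha)$ for all $l<l'$ in $b\cap i$. Enlarging $F$ preserves (4). So we obtain a common extension, and $\mathbb A_\alpha$ is $\alpha^+$-cc.

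Counting nice names shows that each proper initial segment has a dense subset of size at most $\alpha^{++}$, and that $\mathbb A_\alpha$ has one of size $\theta_\alpha$. Each stage adds a subset of $\alpha$, so $2^\alpha=\theta_\alpha$ is forced. This proves (A).

Since $\theta_\alpha^{\alpha^{++}}=\theta_\alpha$, we can arrange the bookkeeping so that every $B$ of size at most $\alpha^{++}$, and every $\vec A$ of hereditary size at most $\alpha$, in the final extension is treated at cofinally many stages.

Fix $j_0:\bar V\to\bar M$ witnessing that $\kappa$ is $\theta$-supercompact. At stage $\kappa$ we use the bookkeeping of stage $\kappa$ of $j_0(\mathbb K_\kappa)$. This is legitimate because $\bar M[K_\kappa]$ is closed under $\theta$-sequences in $\bar V[K_\kappa]$.

### 3.3. Three properties of $V$

For an embedding $\pi$, write $\pi(P)_\delta$ for the $\delta$-th term of $\pi(\langle P_\xi:\xi\le\kappa\rangle)$. In this subsection $t_i=t^\kappa_i$.

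**Lemma 3.2 (fusion).** *For every $p\in P$ there is a club $C\subseteq\kappa$ with $p(\nu)=1$ for all $\nu\in C\cap S$. If $D_\nu\subseteq P$ is dense open for each $\nu<\kappa$, then for densely many $p$ there is a club $C$ such that $p{\restriction}(\nu,\kappa)$ reduces $D_\nu$ for all $\nu\in C\cap S$.*

*Proof.* The first assertion follows from admissibility and (5).

For the second, use Lemma 3.1(c) to choose maximal antichains $A_\nu\subseteq T_{\nu,\kappa}$ consisting of sequences that reduce $D_\nu$. Each has size at most $\kappa$. Then $\vec A$ is suitable at all sufficiently late stages $i$. The first clause holds because only $\kappa$ sequences are involved. The second follows from maximality, because $t_i\sqsubseteq^*s^F$ gives $s^F{\restriction}(\nu,\kappa)\in T_{\nu,\kappa}$. So (5) holds for $\vec A$ at some stage $i$.

Given $p$, choose $l\ge i$ and $\delta<\kappa$ such that $t_l$ lies below both $p$ and $t_i$ on $[\delta,\kappa)$. Then $p{\restriction}\delta^\frown t_l{\restriction}[\delta,\kappa)$ and the club $C_i\setminus\delta$ are as required. ∎

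Cummings [Cu1] showed that a normal ultrapower can contain $\mathcal P(\kappa^+)$. We need such a property for every normal ultrapower.

**Lemma 3.3 (capturing).** *If $N$ is the ultrapower of $V$ by a normal measure on $\kappa$, then $H(\theta)^V\subseteq N$.*

*Proof.* The model $N$ contains and well-orders $({}^\kappa2)^V$. So it contains an injective sequence $\langle x_\xi:\xi<\kappa^{++}\rangle$ of elements of ${}^\kappa2$. Let $Y\subseteq\kappa^{++}$ be in $V$. The set $\{x_\xi:\xi\in Y\}$ is coded at some stage $i$ by which all the $x_\xi$ have appeared. Since $d_i\in N$, statement (3) gives $Y\in N$. Every member of $H(\theta)$ is coded by such a set $Y$. ∎

**Lemma 3.4.** *In $V$ there is a normal measure on $\kappa$ whose ultrapower map $\pi$ satisfies $\pi(P)_\kappa=P$.*

*Proof.* Force over $V$ with the rest of $j_0(\mathbb K_\kappa)$, and lift $j_0$ to $j:\bar V[K_\kappa]\to\bar M[K']$. Let $g$ be the $\mathbb A_\kappa$-generic. Both $g$ and the restriction of $j$ to a dense subset of $\mathbb A_\kappa$ belong to $\bar M[K']$.

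In that model we build a condition $m\in j(\mathbb A_\kappa)$ with support $j[\theta]$, such that $m{\restriction}j(i)$ lies below $j[g{\restriction}i]$ for every $i$. At limits we take unions, using $\theta<j(\kappa)$. To define $m(j(i))$, pass to an extension by $j(\mathbb A_\kappa{\restriction}i)$ below $m{\restriction}j(i)$, where $j$ lifts to $\bar V[K_\kappa][g{\restriction}i]$. It suffices to find there a lower bound of $j[g(i)]$.

For the coding poset, take $(\kappa,d_i,j[B])$.

For the tower poset, let $\langle t'_l:l<j(i)\rangle$ be the tower so far added on $j(\kappa)$. For $l<i$ we have $t'_{j(l)}=j(t_l)$ and $j(t_l){\restriction}\kappa=t_l$. Since $\kappa\in j(C_l\cap S)$, we have $j(t_l)(\kappa)=1$. By elementarity, the sequences $j(t_l)$ decrease on $[\kappa,j(\kappa))$.

Hence $(t_i{}^\frown\langle1\rangle,j[i])$ is a promise of height $\theta$. It is admissible at $\kappa$ because $t_i$ belongs to the tower at $\kappa$. Let $u$ be the sequence on $j(\kappa)$ associated with this promise.

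By suitability, choose $a\in j(\vec A)_\kappa$ coordinatewise compatible with $u$, and $l^*<j(i)$ with $t'_{l^*}\sqsubseteq^*a$. Put $F=j[i]\cup\{l^*\}$. (If $\vec A$ was replaced by the trivial sequence, take $a=1$ and omit $l^*$.) Choose $\delta\in(\theta,j(\kappa))\setminus j(S)$ so large that on $[\delta,j(\kappa))$ the $t'_l$ with $l\in F$ decrease and $t'_{l^*}\sqsubseteq a$.

Let $s$ agree with $u$ up to and including $\kappa$, and with $u\wedge a$ on $(\kappa,\delta)$. Let $e=C_i\cup\{\kappa,\delta\}$. For every tower condition $(s_1,F_1,e_1)$ in $g(i)$ we have
$$s^F\sqsubseteq u\sqsubseteq j(s_1^{F_1}).$$
So (4) holds at the points of $C_i\cap S$ by elementarity. It holds at $\kappa$ by construction. Thus $(s,F,e)$ is a condition extending every $j(s_1,F_1,e_1)=(s_1,j[F_1],e_1)$. This completes the construction of $m$.

Now force below $m$ and lift $j$ to $V$. The forcing used over $V$ is $\theta$-strategically closed in $\bar M[K]$, which is closed under $\theta$-sequences in $V$. So it adds no $\theta$-sequences over $V$. Since $2^\kappa=\theta$, the normal measure derived from $j$ lies in $V$. Let $\pi$ be its ultrapower map.

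We have $j(P)_\kappa=P$, since both are defined from the same towers and term posets. The factor map from $\pi$ to $j$ fixes $H(\kappa^+)^V$ and each of its elements. So it fixes the subset $\pi(P)_\kappa$, and $\pi(P)_\kappa=P$. ∎

## 4. Proof of Theorem B

Let $G\subseteq P$ be generic over $V$, and let $W=V[G]$. This is a $\kappa^+$-cc extension of $\bar V$ by a forcing of size $\theta$, so $2^\kappa=\theta=\kappa^{+3}$ in $W$.

For $\mu<\kappa$, Lemma 3.1(c) and (A) show that every $\mu$-sequence of ordinals in $W$ lies in $\bar V[K_{\mu+1}][G_{\mu+1}]$. That model is an extension of $\bar V$ by a forcing of size less than $\mu^*$. In particular, $\kappa$ is inaccessible in $W$.

Since $P\subseteq H(\kappa^+)^V$ is $\kappa^+$-cc,
$$\text{every subset of $\kappa^{++}$ in $W$ has a nice $P$-name in }H(\theta)^V.\tag{6}$$

### There is no saturated ideal

We claim that $W\models2^\alpha\le\alpha^{++}$ for every limit point $\alpha<\kappa$ of $S$.

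If $\alpha\in S$, then $\alpha$ has at most $\theta_\alpha$ subsets in $W$, and $Q_\alpha$ collapses the $\alpha^{++}$ of $\bar V$. If $\alpha\notin S$, then $\mu=\operatorname{cf}^{\bar V}(\alpha)<\alpha$ and $\alpha$ is a strong limit in $W$, so $2^\alpha=\alpha^\mu$. All $\mu$-sequences lie in an extension of $\bar V$ by a forcing of size less than $\alpha$, so $\alpha^\mu=\alpha^+$. This proves the claim.

Suppose $\kappa$ carries a saturated ideal. By Solovay [So], it carries a normal saturated ideal, and such an ideal is precipitous. Its generic ultrapower contains $\mathcal P(\kappa)^W$ and, by the claim, satisfies $2^\kappa\le\kappa^{++}$. This is impossible, because $|\mathcal P(\kappa)^W|=\kappa^{+3}$ and the forcing preserves all cardinals above $\kappa$. This proves (1). In particular, $\kappa$ is not measurable in $W$.

### Player II wins $\mathcal G_\kappa$

Let $\pi:V\to N$ be as in Lemma 3.4. Write $\pi(P)_{\kappa+1}=P*\dot Q$ and $Q=\dot Q^G$. By (6) and Lemma 3.3, $\mathcal P(\kappa^{++})^W\subseteq N[G]$. So (Q), applied in $N[G]$, shows that $Q$ is $\kappa$-closed in $W$.

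Let $h\subseteq Q$ be generic over $W$. For $p\in G$, Lemma 3.2 gives $\pi(p){\restriction}(\kappa+1)=p^\frown\langle1\rangle$. Hence the conditions
$$r^\frown\pi(p){\restriction}(\kappa,\pi(\kappa))\qquad(r\in G*h,\ p\in G)$$
generate a filter $H\subseteq\pi(P)$ containing $\pi[G]$.

This filter is generic over $N$. Indeed, a dense open set $D\in N$ has the form $\pi(\langle D_\nu\rangle)(\kappa)$ with each $D_\nu\subseteq P$ dense open. By Lemma 3.2, there is $p\in G$ such that $\pi(p){\restriction}(\kappa,\pi(\kappa))$ reduces $D$. Then $G*h$ meets the resulting dense set.

So $\pi$ lifts to an embedding $W\to N[H]$. By Lemma 3.1(c) and (Q) in $N$, every subset of $\kappa$ in $N[H]$ lies in $N[G]\subseteq W$. In particular, $\{\xi<\kappa:\kappa\in\pi(X_\xi)\}\in W$ for every sequence $\langle X_\xi:\xi<\kappa\rangle\in W$ of subsets of $\kappa$.

Therefore the filters $F_q=\{X:q\Vdash\kappa\in\pi(\check X)\}$, for $q\in Q$, form a $\kappa$-closed measuring system in $W$. By §2, II wins $\mathcal G_\kappa$. This proves (2).

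### Normal ideals

**Proposition 4.1.** *In $W$, let $I$ be a normal ideal on $\kappa$ whose quotient has a $\sigma$-closed dense subset. Then forcing with $I^+$ adds no $\kappa$-sequences of ordinals.*

*Proof.* Let $U$ be the generic ultrafilter and $j:W\to M$ its ultrapower. This is well-founded, since no $\omega$-sequences are added.

*Step 1: the restriction to $V$.* By Lemma 3.1(e), $W[U]$ is an extension of $V$ by Cohen forcing followed by $\sigma$-closed forcing. By Hamkins [Ha, Lemma 13], such an extension has the *$\omega_1$-approximation property*: if $X\in W[U]$, $X\subseteq V$, and $X\cap a\in V$ for every $a$ that is countable in $V$, then $X\in V$.

Let $a\in V$ be a countable family of subsets of $\kappa$. It partitions $\kappa$ into at most $2^\omega<\kappa$ atoms, one of which is in $U$. So $U\cap a=\{X\in a:\xi\in X\}$ for some $\xi$, and this set is in $V$. Hence $U_0=U\cap V$ belongs to $V$, where it is a normal measure.

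Let $\pi:V\to N$ be the ultrapower by $U_0$. Let $N'=\bigcup_\xi j(V_\xi)$, so that $M=N'[j(G)]$. Let $k:N\to N'$ be the factor map, $k([f])=j(f)(\kappa)$.

A subset of $\kappa$ in $N'$ has all its proper initial segments in $V$, so it is in $V$ by approximation. Thus $\mathcal P(\kappa)^{N'}=\mathcal P(\kappa)^N$. It follows that $k$ fixes this set, each of its elements, and each of its subsets in $N$. By coding, $k$ fixes every set of hereditary size at most $2^\kappa$ in $N$.

In particular, $k$ fixes $P'*\dot Q:=\pi(P)_{\kappa+1}$ and all its subsets in $N$. By Lemma 3.3, it also fixes each member of $H(\theta)^V$, so $H(\theta)^V\subseteq N'$. The filter $j(G)$ induces an $N'$-generic filter $G'*h$ on $j(P)_{\kappa+1}=P'*\dot Q$. We do not claim that $P'=P$.

*Step 2: $h$ is generic over $W$.* For $\nu<\kappa$ we have $G'_\nu=j(G_\nu)=G_\nu$. By Lemma 3.1(d) in $N'$,
$$G'=\{p\in P':p{\restriction}\nu\in G_\nu\text{ for all }\nu<\kappa\}\in W.$$
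So $Q=\dot Q^{G'}$, a poset on $\kappa^{++}$, belongs to $W$.

Conversely, $N'[G']$ contains $\langle G_\nu:\nu<\kappa\rangle$. By Lemma 3.1(d) in $V$, it can evaluate by $G$ every nice $P$-name in $H(\theta)^V$. So (6) gives $\mathcal P(\kappa^{++})^W\subseteq N'[G']$.

Thus every dense subset of $Q$ in $W$, and every $\kappa$-sequence of such sets in $W$, belongs to $N'[G']$. Hence $h$ is $Q$-generic over $W$. By (Q) in $N'[G']$, the poset $Q$ adds no $\kappa$-sequences of ordinals over $W$.

*Step 3: $U\in W[h]$.* Let $X=\dot X^G\subseteq\kappa$. Apply Lemma 3.2 to the sets $D_\nu$ of conditions deciding "$\nu\in\dot X$". We get $p\in G$ and a club $C$. In $V$, put
$$Y_\nu=\{r\in P_{\nu+1}:r^\frown p{\restriction}(\nu,\kappa)\Vdash\nu\in\dot X\}.$$
For $\nu\in C\cap S$, we have $\nu\in X$ if and only if $G_{\nu+1}$ meets $Y_\nu$. Now $C\cap S\in U_0$, and $j(\vec Y)(\kappa)=k(\pi(\vec Y)(\kappa))=\pi(\vec Y)(\kappa)$. Therefore
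$$X\in U\iff(G'*h)\cap\pi(\vec Y)(\kappa)\ne\emptyset .$$
The assignment $X\mapsto\pi(\vec Y)(\kappa)$ can be made in $W$, since $U_0\in V$. So $U\in W[h]$, and the proposition follows from Step 2. ∎

To prove (3), suppose that a normal ideal in $W$ has a dense $\gamma$-closed tree $D$ of height $\gamma$, where $\omega<\gamma\le\kappa$. Let $U$ be generic for it. Then $U\cap D$ is a branch of length at most $\kappa$, so it lies in $W$ by Proposition 4.1. This branch generates $U$ modulo the ideal, so $U\in W$. Then $\kappa$ is measurable in $W$, contradicting (1). This completes the proof of Theorem B. ∎
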